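\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\calclayout

\newcommand{\+}{\nobreakdash-}
\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\rop}{\mathrm{op}}
\newcommand{\sS}{\mathsf S}
\newcommand{\Fil}{\mathsf{Fil}}
\newcommand{\boZ}{\mathbb Z}
\newcommand{\boQ}{\mathbb Q}
\newcommand{\boC}{\mathbb C}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{A direct proof of the relative Bass theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Let $R\rarrow A$ be a ring homomorphism, with $A$ finitely generated
and projective over $R$ on the right.
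 Positselski showed that the flat left $A$\+modules are the direct
summands of transfinite extensions of modules induced from flat
$R$\+modules, and that restriction of scalars to $R$ detects
cotorsion $A$\+modules.
 We give a short proof which constructs the transfinite extensions
directly.
 It is based on an embedding of any flat $A$\+module into an induced
one, and uses neither cotorsion periodicity nor the Eklof--Trlifaj
theorem.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
\medskip

 Flatness and projectivity are the same thing for modules over
a finite-dimensional algebra.
 This is a case of Bass' Theorem~P in~\cite{Bas}, and it is usually
explained by the nilpotence of the radical.
 In~\cite{Pbass}, Positselski found a version of this fact in which
the ground field is replaced by an arbitrary ring.
 Our aim is to give an elementary proof of his theorem.

 Let us recall the terminology.
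 Rings are associative and unital, and modules are left modules unless
we say otherwise.
 A module $C$ over a ring $A$ is called \emph{cotorsion} when
the functor $\Ext^1_A({-},C)$ vanishes on flat $A$\+modules.
 Given a ring homomorphism $R\rarrow A$, an $A$\+module $F$ is called
\emph{$A/R$\+flaprojective}~\cite[Section~1.6]{Pdomc} when the functor
$\Ext^1_A(F,{-})$ vanishes on those $A$\+modules which are cotorsion
over~$R$.
 The flat and the cotorsion $A$\+modules make up the \emph{flat
cotorsion pair}.
 The $A/R$\+flaprojective modules and the $A$\+modules cotorsion
over $R$ make up the \emph{flaprojective cotorsion pair}.

\begin{thm}[{Positselski~\cite[Theorem~0.1]{Pbass}}]
\label{main-theorem}
 Suppose that $R\rarrow A$ is a ring homomorphism and the right
$R$\+module $A$ is finitely generated and projective.
 Then the flat and the flaprojective cotorsion pairs of left
$A$\+modules are equal.
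 In detail: \par
\textup{(a)} For a left $A$\+module, being cotorsion over $A$ is
equivalent to being cotorsion over~$R$. \par
\textup{(b)} For a left $A$\+module $F$, the following are equivalent:
\begin{enumerate}
\item $F$ is flat;
\item $F$ is a direct summand of a module filtered by modules of
the form $A\ot_RG$, with $G$ a flat left $R$\+module;
\item $F$ is $A/R$\+flaprojective.
\end{enumerate}
\end{thm}

 The proof in~\cite{Pbass}, which is the only earlier one known to us,
starts with part~(a).
 An $A$\+module cotorsion over $R$ is shown to have a bar resolution
consisting of cotorsion $A$\+modules, and the cotorsion periodicity
theorem of Bazzoni, Cort\'es-Izurdiaga, and
Estrada~\cite[Theorem~5.1(2)]{BCE} is applied.
 The filtration in part~(b) is then obtained from two further theorems:
the deconstructibility of the class of flat modules~\cite{BBE} and
the Eklof--Trlifaj theorem~\cite{ET}.

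 We go in the opposite direction, and need none of these three theorems.
 The implication (1)~$\Longrightarrow$~(2) is proved first, with no
mention of cotorsion modules or $\Ext$ groups, and the rest follows
formally.
 The key observation is that the regular representation
$A\rarrow\Hom_{R^\rop}(A,A)$ embeds any flat $A$\+module $F$ into
a module $A\ot_RG$ with $G$ flat, and that the cokernel is a flat module
\emph{no larger} than~$F$.
 Unless it is projective, the cokernel has a syzygy module $K$ filtered
by \emph{strictly smaller} flat modules.
 The pullback from Schanuel's lemma gives an exact sequence
$$
 0\rarrow K\rarrow F\oplus P\rarrow A\ot_RG\rarrow0
$$
with $P$ projective, and one concludes by induction.
 Beyond basic homological algebra, the only result we take for granted
is the Govorov--Lazard description of flat modules.

 The two ingredients of this argument have precedents.
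 The filtration of the syzygy module (Lemma~\ref{syzygy-lemma}) is
a form of the classical method for bounding the projective dimension
of a direct limit; see Osofsky~\cite[Section~2]{Os}.
 Similar presentations of direct limits are one step in the proofs of
cotorsion periodicity in~\cite{BCE} and~\cite{PS}.
 The embedding (Lemma~\ref{embedding-lemma}) is dual to the first map
of the bar resolution, and involves the same dual bimodule
as~\cite[Lemma~2.5]{Pbass}.
 For the group ring of a finite group, it is the familiar embedding of
a representation into an induced one.
 Flat modules over such group rings were studied, by means of
a periodicity theorem, by Benson and Goodearl~\cite{BG}.

 The paper ends with an example, not needed for the proof, showing that
projectivity cannot be omitted from the assumptions of
Theorem~\ref{main-theorem}.

\Section{Preliminaries on Filtrations}

 Let $A$ be a ring.
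 A \emph{filtration} of an $A$\+module $M$ is an increasing chain of
submodules $(M_\alpha)_{\alpha\le\lambda}$, indexed by the ordinals up
to some ordinal~$\lambda$, such that $M_0=0$, \ $M_\lambda=M$, and
$M_\alpha=\bigcup_{\beta<\alpha}M_\beta$ for limit
ordinals~$\alpha>0$.
 We say that $M$ is \emph{filtered by} the modules
$M_{\alpha+1}/M_\alpha$, and write $M\in\Fil(\sS)$ if there is
a filtration for which all of them are isomorphic to modules from
a class~$\sS$.
 Let us call $M$ \emph{stably\/ $\sS$\+filtered} if
$M\oplus Q\in\Fil(\sS)$ for some projective $A$\+module~$Q$.

\begin{lem} \label{stable-lemma}
 A module filtered by stably\/ $\sS$\+filtered modules is stably\/
$\sS$\+filtered.
\end{lem}

\begin{proof}
 Let $(M_\alpha)_{\alpha\le\lambda}$ be the filtration, and choose
projective modules $Q_\alpha$ with
$(M_{\alpha+1}/M_\alpha)\oplus Q_\alpha\in\Fil(\sS)$.
 These direct sums are the successive quotients of the filtration of
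$M_\lambda\oplus\bigoplus_{\beta<\lambda}Q_\beta$ by the submodules
$M_\alpha\oplus\bigoplus_{\beta<\alpha}Q_\beta$.
 Refining each step, we get a filtration with quotients in~$\sS$.
\end{proof}

 The Govorov--Lazard theorem (\cite{Gov,Laz}; see
also~\cite[Corollary~2.22]{GT}) says that a module is flat if and only
if it is the direct limit of a system of finitely generated projective
modules indexed by a directed poset.
 So we can define the \emph{size} of a flat module $F$ as the least
cardinality of a directed poset $I$ for which
$F\simeq\varinjlim_{i\in I}P_i$ with projective (not necessarily
finitely generated) modules~$P_i$.
 We count the empty poset as directed, with zero direct limit.
 Any other finite directed poset has a greatest element, so
\emph{flat modules of finite size are projective}.

 The next lemma is due to Iwamura~\cite{Iw}.

\begin{lem} \label{iwamura-lemma}
 In a directed poset $I$ of infinite cardinality~$\kappa$, there is
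an increasing chain of directed subsets $(I_\alpha)_{\alpha\le\kappa}$
such that $I_0=\varnothing$, \ $I_\kappa=I$, \
$I_\alpha=\bigcup_{\beta<\alpha}I_\beta$ for limit ordinals~$\alpha$,
and\/ $|I_\alpha|<\kappa$ for all $\alpha<\kappa$.
\end{lem}

\begin{proof}
 A finite subset of $I$ becomes directed after adjoining one upper
bound.
 An infinite subset becomes directed, and keeps its cardinality, after
countably many rounds of adjoining an upper bound for each pair of
elements.
 Write $I=\{i_\alpha\mid\alpha<\kappa\}$, obtain $I_{\alpha+1}$ from
$I_\alpha\cup\{i_\alpha\}$ in this way, and take unions at limit
ordinals.
 Then $I_\alpha$ is finite for finite~$\alpha$, and
$|I_\alpha|\le|\alpha|$ for infinite~$\alpha$.
\end{proof}

\begin{lem} \label{syzygy-lemma}
 Any flat $A$\+module $F$ of infinite size~$\kappa$ has the form
$P/K$, where $P$ is projective and $K$ is filtered by flat modules of
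size less than~$\kappa$.
\end{lem}

\begin{proof}
 Write $F=\varinjlim_{i\in I}P_i$ with $|I|=\kappa$, projective
modules $P_i$, and transition maps $f_{ji}\colon P_i\rarrow P_j$.
 Put $P=\bigoplus_{i\in I}P_i$.
 For a directed subset $J\subset I$, let $K(J)\subset P$ be
the submodule spanned by the elements $x-f_{ji}(x)$, where $i\le j$
belong to $J$ and $x\in P_i$.
 The assignment $J\longmapsto K(J)$ preserves inclusions and directed
unions, and the usual construction of direct limits gives
$$
 P/K(J)\,\simeq\,\varinjlim\nolimits_{j\in J}P_j\,\oplus\,
 \bigoplus\nolimits_{i\in I\setminus J}P_i.
$$
 Thus $P/K(I)\simeq F$, while $P/K(J)$ is projective for finite~$J$.
 Consequently, for finite directed subsets $S\subset T$ of $I$,
the module $K(T)/K(S)$ is projective, being the kernel of the surjection
of projective modules $P/K(S)\rarrow P/K(T)$.

 Filter $K=K(I)$ by the submodules $K(I_\alpha)$, with $I_\alpha$ as in
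Lemma~\ref{iwamura-lemma}.
 For a fixed $\alpha<\kappa$, consider the pairs $S\subset T$ of finite
directed subsets with $S\subset I_\alpha$ and $T\subset I_{\alpha+1}$.
 There are fewer than~$\kappa$ such pairs.
 They form a directed poset under inclusion, since a finite subset of
a directed poset lies in a finite directed subset.
 The sets $S$ exhaust $I_\alpha$ and the sets $T$ exhaust
$I_{\alpha+1}$, so exactness of direct limits yields
$$
 K(I_{\alpha+1})/K(I_\alpha)\,\simeq\,
 \varinjlim\nolimits_{(S,T)}K(T)/K(S).
$$
 This is a flat module of size less than~$\kappa$.
\end{proof}

\Section{Flat Modules}

 For a ring homomorphism $R\rarrow A$, we let $\sS$ from now on denote
the class of all $A$\+modules $A\ot_RG$, where $G$ is a flat
$R$\+module.
 Groups of right $R$\+linear maps are denoted by $\Hom_{R^\rop}$.
 The assumption of Theorem~\ref{main-theorem} enters the argument only
through the following lemma.

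\begin{lem} \label{embedding-lemma}
 Suppose that the right $R$\+module $A$ is finitely generated and
projective.
 Then any flat $A$\+module $F$ fits into an exact sequence of
$A$\+modules
\begin{equation} \label{embedding-sequence}
 0\rarrow F\rarrow A\ot_RG\rarrow F'\rarrow0,
\end{equation}
where $G$ is a flat $R$\+module and $F'$ is a flat $A$\+module whose
size is at most that of~$F$.
\end{lem}

\begin{proof}
 Consider the $A$\+$A$\+bimodule $E=\Hom_{R^\rop}(A,A)$ and
the $R$\+$A$\+bimodule $A^\vee=\Hom_{R^\rop}(A,R)$, with the actions
given in both cases by $(u\phi v)(x)=u\phi(vx)$.
 By the assumption, $A^\vee$ is a projective left $R$\+module, and
the map
$$
 A\ot_RA^\vee\rarrow E, \qquad
 a\ot\phi\longmapsto(x\mapsto a\phi(x))
$$
is an isomorphism of $A$\+$A$\+bimodules.
 In particular, $E$ is projective as a left $A$\+module.
 Sending $a\in A$ to the operator $x\mapsto ax$, we get an exact
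sequence of $A$\+$A$\+bimodules
\begin{equation} \label{bimodule-sequence}
 0\rarrow A\rarrow E\rarrow B\rarrow0.
\end{equation}
 As a sequence of left $A$\+modules, it is split by the map
$E\rarrow A$, \ $\phi\longmapsto\phi(1)$.
 So $B$ is a projective left $A$\+module, too.

 Since $F$ is flat, the sequence~\eqref{bimodule-sequence} stays exact
under the functor ${-}\ot_AF$.
 This gives~\eqref{embedding-sequence}, with $G=A^\vee\ot_AF$ and
$F'=B\ot_AF$.
 The $R$\+module $G$ is flat, because ${-}\ot_RG$ is the composition of
the exact functors ${-}\ot_RA^\vee$ and ${-}\ot_AF$.
 Finally, if $F=\varinjlim_{i\in I}P_i$ with $P_i$ projective, then
$F'=\varinjlim_{i\in I}B\ot_AP_i$ is a direct limit of projective
$A$\+modules over the same poset.
\end{proof}

 We are ready to prove the essential part of
Theorem~\ref{main-theorem}.

\begin{thm} \label{stably-filtered-theorem}
 Suppose that the right $R$\+module $A$ is finitely generated and
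projective.
 Then every flat $A$\+module $F$ is stably\/ $\sS$\+filtered.
\end{thm}

\begin{proof}
 We argue by induction on the size~$\kappa$ of~$F$.
 Take the sequence~\eqref{embedding-sequence}, and write $F'=P/K$
with $P$ projective and $K$ filtered by flat modules of size less
than~$\kappa$.
 This is possible by Lemma~\ref{syzygy-lemma} if the size of $F'$ is
infinite; otherwise $F'$ is projective and we take $K=0$.
 By the induction hypothesis and Lemma~\ref{stable-lemma}, the module
$K$ is stably $\sS$\+filtered.

 Let $X$ be the pullback of the two surjections $A\ot_RG\rarrow F'$
and $P\rarrow F'$.
 We have exact sequences
$$
 0\rarrow F\rarrow X\rarrow P\rarrow0, \qquad
 0\rarrow K\rarrow X\rarrow A\ot_RG\rarrow0.
$$
 The first one shows that $X\simeq F\oplus P$.
 The second one shows, by Lemma~\ref{stable-lemma}, that $X$ is stably
$\sS$\+filtered.
 As $P$ is projective, $F$ is stably $\sS$\+filtered as well.
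\end{proof}

 When $R$ is a field, all modules in $\Fil(\sS)$ are free.
 So we have recovered Bass' result for finite-dimensional algebras
without using the radical.

\Section{Cotorsion and Flaprojective Modules}

 What remains is standard and holds for all ring homomorphisms;
cf.~\cite[Sections~1 and~3]{Pbass}.
 We include the proofs, beginning with Eklof's
lemma~\cite[Lemma~1]{ET}.

\begin{lem} \label{eklof-lemma}
 Let $C$ and $M$ be $A$\+modules.
 If $M$ is filtered by modules $N$ with\/ $\Ext^1_A(N,C)=0$, then\/
$\Ext^1_A(M,C)=0$.
\end{lem}

\begin{proof}
 Given an extension $0\rarrow C\rarrow X\rarrow M\rarrow0$, let
$X_\alpha\subset X$ be the preimages of the terms $M_\alpha$ of
the filtration.
 We split the extension by constructing an increasing chain of
submodules $Y_\alpha$ with $X_\alpha=C\oplus Y_\alpha$.
 Put $Y_0=0$ and take unions at limit ordinals.
 At a successor step, $X_{\alpha+1}/Y_\alpha$ is an extension of
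$M_{\alpha+1}/M_\alpha$ by $C$, so the submodule $C$ has a complement
in it.
 Let $Y_{\alpha+1}$ be the preimage of this complement
in~$X_{\alpha+1}$.
\end{proof}

\begin{lem} \label{formal-lemma}
 For any ring homomorphism $R\rarrow A$: \par
\textup{(a)} cotorsion $A$\+modules are cotorsion over~$R$; \par
\textup{(b)} direct summands of modules from\/ $\Fil(\sS)$ are
$A/R$\+flaprojective; \par
\textup{(c)} $A/R$\+flaprojective modules are flat over~$A$.
\end{lem}

\begin{proof}
 Let $G$ be a flat $R$\+module.
 Then $A\ot_RG$ is a flat $A$\+module, and the functor $A\ot_R{-}$
turns a projective resolution of $G$ into a projective resolution of
$A\ot_RG$.
 Hence
$$
 \Ext^1_A(A\ot_RG,\>C)\simeq\Ext^1_R(G,C)
$$
for every $A$\+module~$C$.
 This proves~(a), and together with Lemma~\ref{eklof-lemma} it
proves~(b).

 For~(c), write $N^+=\Hom_\boZ(N,\boQ/\boZ)$.
 For a right $A$\+module $N$ and a left $A$\+module $F$, adjunction and
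exactness of the functor $({-})^+$ give
$$
 \Ext^1_A(F,N^+)\simeq\Tor_1^A(N,F)^+.
$$
 So $N^+$ is cotorsion over $A$, and by~(a) also over~$R$.
 If $F$ is $A/R$\+flaprojective, the same formula now shows that
$\Tor_1^A(N,F)=0$ for all~$N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-theorem}]
 In part~(b), the implication (1)~$\Longrightarrow$~(2) holds by
Theorem~\ref{stably-filtered-theorem}, while
(2)~$\Longrightarrow$~(3)~$\Longrightarrow$~(1) hold by
Lemma~\ref{formal-lemma}(b,c).
 In part~(a), one direction is Lemma~\ref{formal-lemma}(a).
 For the other, let $C$ be an $A$\+module cotorsion over~$R$.
 Every flat $A$\+module $F$ is $A/R$\+flaprojective by part~(b), so
$\Ext^1_A(F,C)=0$.
 Thus $C$ is cotorsion over~$A$.
\end{proof}

 In~\cite[Question~3.9]{Pbass} it is asked whether
Theorem~\ref{main-theorem} survives when the right $R$\+module $A$ is
only assumed to be finitely generated.
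 In this generality it does not.

\begin{ex}
 Let $A=\boC[x,y]_{(x,y)}$, and let $L$ be its field of fractions,
which is a flat $A$\+module.
 By a theorem of Kaplansky~\cite{Kap}, if the field of fractions of
a local domain has projective dimension at most~$1$, then it is
a countably generated module.
 But $L$ is not countably generated, as the unique factorization
domain $A$ has uncountably many nonassociate primes $x-cy$, \
$c\in\boC$.
 Hence $\Ext^2_A(L,M)\ne0$ for some $A$\+module~$M$.
 Embed $M$ into an injective $A$\+module $J$ and put $C=J/M$.
 Then $\Ext^1_A(L,C)\ne0$, so $C$ is not cotorsion over~$A$.

 Now choose a surjection $R\rarrow A$ from a free associative
$\boC$\+algebra; so $A$ is a cyclic right $R$\+module.
 By Lemma~\ref{formal-lemma}(a), the module $J$ is cotorsion over~$R$.
 Free algebras are hereditary, so $\Ext^2_R=0$, and quotients of
cotorsion $R$\+modules are cotorsion.
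 Therefore $C$ is cotorsion over~$R$.

 This example says nothing about the case of a commutative ring $R$ and
a finitely presented $R$\+module $A$, which is also raised
in~\cite[Question~3.9]{Pbass}.
\end{ex}

\bigskip

\end{document}
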